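\documentclass[11pt,a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Fbar{\overline{\mathbb{F}}}
\def\Zhat{\widehat{\mathbb{Z}}}
\def\Qhat{\widehat{\mathbb{Q}}}
\def\tamb{\mathsf{Tamb}}
\def\fsets{\mathsf{Sets}^{\mathsf{f}}_G}
\def\calg{\mathsf{CAlg}}
\def\Ab{\mathsf{Ab}}
\def\norm{\mathsf{norm}}
\def\trace{\mathsf{tr}}
\def\res{\mathsf{res}}
\def\Map{\mathrm{Map}}
\def\ev{\mathrm{ev}}
\def\op{\mathrm{op}}
\def\id{\mathrm{id}}
\def\ra{\rightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}
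\newcommand{\und}[1]{{\underline{#1}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title[Loday constructions and equivariant homotopy types]{Loday constructions
of Tambara functors and equivariant homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. We prove that a map of simplicial $G$-sets induces a
weak equivalence on the Loday constructions of all $G$-Tambara functors if and
only if it is a homology isomorphism on all fixed points, and we find the exact
criterion over every base Tambara functor. No flatness is needed. An abstract
isomorphism of homology coalgebras does not suffice, for any $G$ and over any
field. Instead, two finite simplicial $G$-sets have equivalent Loday functors
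precisely when the diagrams of $E_\infty$ cochain algebras of their fixed points
are equivalent. If the fixed points are nilpotent, the Loday functor is a
complete invariant of the $G$-homotopy type.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine how the equivariant Loday construction depends on the
space on which it is built. Let $G$ be a finite group. Using the tensor products
of Mazur, Hill--Mazur and Hoyer \cite{mazur,hm,hoyer}, Lindenstrauss, Richter
and Zou \cite{lrz} attach a simplicial $G$-Tambara functor $\cL^G_X(\und{R})$ to
a simplicial $G$-set $X$ and a $G$-Tambara functor $\und{R}$. For the trivial
group one recovers higher order Hochschild homology \cite{pirashvili}. Circles
and polygons lead to equivariant forms of Hochschild homology
\cite{lrz,lrzreal}.

Our starting point is their homotopy invariance theorem
\cite[Theorem 4.1]{lrz}. It asks for simplicial $G$-maps in both directions
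together with simplicial $G$-homotopies. This is restrictive: even the collapse
of a circle with two edges onto $\Delta^1/\partial\Delta^1$ has no simplicial
homotopy inverse. For the trivial group and over a field, Pirashvili showed that
every homology isomorphism induces a weak equivalence of Loday constructions
\cite[Theorem 2.4]{pirashvili}. An equivariant analogue is expected in
\cite[\S 4]{lrz}, where the non-equivariant statement is phrased in terms of an
abstract isomorphism of homology coalgebras. We prove the optimal statement for
maps, we disprove the statement for abstract isomorphisms, and we identify the
invariant that has to replace the homology coalgebra.

Sections \ref{sec:def} and \ref{sec:basic} collect the tools. In Section
\ref{sec:invariance} we work over an arbitrary base Tambara functor $\und{B}$.
We show that $f\colon X\ra Y$ induces a weak equivalence on the Loday
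constructions of all $\und{B}$-algebras if and only if, for each $H\leq G$, the
map $f^H$ is an isomorphism on homology with coefficients in the geometric fixed
points $\Phi^H\und{B}$ (Theorem \ref{thm:invariance}). The same holds in every
range of degrees, and a single algebra suffices as a test. For the absolute
Loday construction all these coefficient rings are $\Z$. In particular it is
invariant under weak $G$-equivalences. As in \cite{pirashvili} we resolve by
representable functors, but to reach the sharp condition we first enlarge the
category of finite $G$-sets by transfers.

Section \ref{sec:constant} deals with constant Tambara functors. We give two
simply connected finite complexes with isomorphic torsion-free homology
coalgebras and, over each field, a $7$-dimensional algebra whose Loday
constructions on them have different homotopy groups (Theorem
\ref{thm:counter}). Dundas and Tenti \cite{dt} showed that the Loday
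construction is not a stable invariant, but their two spaces have different cup
products. Ours differ by a Massey product. The example draws on the relation
between Loday constructions and configuration spaces (see \cite{gh}), where
Massey products are known to give differentials \cite{ft,bs}.

In Section \ref{sec:type} we no longer assume that a map is given. We prove that
the functors $\cL^G_X$ and $\cL^G_Y$ are equivalent if and only if the orbit
category diagrams of $E_\infty$ algebras $C^*(X^H;\Z)$ and $C^*(Y^H;\Z)$ are
equivalent (Theorem \ref{thm:classification}). Here $X$ and $Y$ are of finite
type, with arbitrary fundamental groups. If their fixed points are nilpotent,
the condition says that $|X|$ and $|Y|$ are $G$-homotopy equivalent, so the
invariance theorem has a full converse. This part rests on Mandell's work on
cochains and homotopy types \cite{mandellp,mandell}. We need a homotopy coherent
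form of his main construction, which we derive from his results.

\section{Definitions and conventions}\label{sec:def}

We write $\fsets$ for the category of finite $G$-sets, $*$ for $G/G$, and
$\Map(S,S')$ for the $G$-set of all maps $S\ra S'$. For the category $\tamb_G$
of $G$-Tambara functors see \cite{tambara,strickland}. Its initial object is the
Burnside functor $\und{A}$, its coproduct is $\Box$, and its limits and sifted
colimits are formed levelwise.

For $\und{Q}\in\tamb_G$ and $S\in\fsets$ put $\und{Q}^S=\und{Q}(S\times -)$. By
\cite[Lemma 3.3]{lrz} the tensor product with $S$ is characterized by
\begin{equation}\label{eq:adj}
\tamb_G(S\otimes\und{R},\und{Q})\cong\tamb_G(\und{R},\und{Q}^S).
\end{equation}
A $G$-map $S\ra S'$ acts through the restriction $\und{Q}^{S'}\ra\und{Q}^S$. At
the free level $S\otimes\und{R}$ is $\und{R}(G/e)^{\otimes S}$ with the diagonal
action. A \emph{$\und{B}$-algebra} is a morphism $\und{B}\ra\und{R}$ in
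$\tamb_G$. For such an algebra we form the pushout
\[ S\otimes_{\und{B}}\und{R}=(S\otimes\und{R})\Box_{S\otimes\und{B}}\und{B}. \]
By \eqref{eq:adj}, $S\otimes_{\und{B}}(-)$ is left adjoint to $(-)^S$ on the
category of $\und{B}$-algebras.

We extend every functor $F$ on $\fsets$ to all $G$-sets by taking the colimit
over finite $G$-subsets, and we write $F(X)$ for its degreewise value on a
simplicial $G$-set $X$.

\begin{defn}[{\cite[Definitions 2.2 and 8.1]{lrz}}]
The Loday construction of $\und{R}$ relative to $\und{B}$ is
$\cL_X^{G,\und{B}}(\und{R})=X\otimes_{\und{B}}\und{R}$. The case
$\und{B}=\und{A}$ is the absolute Loday construction
$\cL^G_X(\und{R})=X\otimes\und{R}$.
\end{defn}

Let $0\leq n\leq\infty$. We call a map of simplicial abelian groups or Mackey
functors \emph{$n$-connected} if the mapping cone of the associated chain map
has no homology in degrees $\leq n$. Equivalently, the map is bijective on
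$\pi_q$ for $q<n$ and surjective for $q=n$. A \emph{weak equivalence} is an
$\infty$-connected map. For a map $f$ of simplicial sets, $H_*(f;k)$ is the
homology of the mapping cone of $k[f]$.

\section{Basic constructions}\label{sec:basic}

\subsection{Free Tambara functors}
For $T\in\fsets$ let $\und{A}[T]$ be the Tambara functor that represents
$\und{R}\mapsto\und{R}(T)$. The group $\und{A}[T](U)$ is free abelian on the
isomorphism classes of diagrams
\begin{equation}\label{eq:bispan}
T\xleftarrow{\ a\ }V\xrightarrow{\ b\ }V'\xrightarrow{\ c\ }U
\end{equation}
in $\fsets$ with $V'$ an orbit. Such a diagram stands for
$\trace_c\norm_b\res_a$ of the universal element \cite{tambara,strickland}. From
\eqref{eq:adj} we get
\begin{equation}\label{eq:freetensor}
S\otimes\und{A}[T]\cong\und{A}[S\times T],
\end{equation}
where maps of $S$ act by composition with the leg $a$. We put
$\und{B}[x]=\und{B}\Box\und{A}[*]$. This is the free $\und{B}$-algebra on one
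generator at the level $G/G$.

Let $\und{B}_U$ be the $\und{B}$-module $\und{B}(U\times-)\cong
\und{B}\Box\und{A}_U$, made covariant in $U\in\fsets$ by transfers. It
represents evaluation at $U$ on $\und{B}$-modules, so it is projective. Hence
$\und{B}_X$ is degreewise projective for every simplicial $G$-set $X$. Its
homotopy is the Mackey functor valued Bredon homology of $X$ with coefficients
in $\und{B}$.

\begin{lem}\label{lem:retract}
The simplicial Mackey functor $\und{B}_X$ is a retract of
$\cL_X^{G,\und{B}}(\und{B}[x])$, naturally in $X$.
\end{lem}
\begin{proof}
The $\und{B}$-algebras $S\otimes_{\und{B}}\und{B}[x]$ and
$\und{B}\Box\und{A}[S]$ both represent $\und{Q}\mapsto\und{Q}(S)$. Grade
$\und{A}[S]$ by the cardinality of the fibres of $b$ in \eqref{eq:bispan}.
Restrictions, transfers and maps of $S$ preserve this grading, and the summand
of degree one is $\und{A}_S$. Now apply $\und{B}\Box(-)$.
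\end{proof}

\subsection{Geometric fixed points}
For a Mackey functor $\und{M}$ and $H\leq G$ let
\[ \Phi^H\und{M}=\und{M}(G/H)\Big/\sum_{K\lneq H}\trace_K^H\und{M}(G/K). \]
The functor $\Phi^H$ is additive and right exact, and $\Phi^H\und{B}$ is a
commutative ring, possibly zero. If all $\Phi^H\und{M}$ vanish, then
$\und{M}=0$, by induction on the order of $H$. Decomposing $U$ into $H$-orbits
gives an isomorphism
\begin{equation}\label{eq:phichains}
\Phi^H(\und{B}_U)\cong(\Phi^H\und{B})[U^H]
\end{equation}
that is natural in $U$, because the non-trivial $H$-orbits contribute only
proper transfers. We recall the following standard fact.

\begin{lem}\label{lem:norm}
For $K\leq H$ the norm induces a ring homomorphism
$\Phi^K\und{B}\ra\Phi^H\und{B}$.
\end{lem}
\begin{proof}
For a $G$-map $u\colon U\ra G/K$, the exponential formula writes
$\norm_K^H\trace_u$ as a sum over the $H$-orbits of sections of $u$ over $H/K$.
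Each term is a transfer from the stabilizer of the section, so only the
$H$-fixed sections contribute to $\Phi^H\und{B}$. The fold map has two such
sections, and hence the norm becomes additive. The projection $G/L\ra G/K$ with
$L\lneq K$ has none, and hence proper transfers go to zero.
\end{proof}

The next lemma is a Brauer quotient argument; compare \cite{bouc}.

\begin{lem}\label{lem:bredon}
Let $f\colon X\ra Y$ be a map of simplicial $G$-sets. Then
$\und{B}_X\ra\und{B}_Y$ is $n$-connected if and only if
$H_q(f^H;\Phi^H\und{B})=0$ for all $q\leq n$ and all $H\leq G$.
\end{lem}
\begin{proof}
The mapping cone $C$ is a non-negatively graded complex of projective
$\und{B}$-modules, and $H_q(\Phi^HC)=H_q(f^H;\Phi^H\und{B})$ by
\eqref{eq:phichains}. If $C$ has no homology in degrees $\leq n$, it has a
contracting homotopy in these degrees, and so does $\Phi^HC$.

Conversely, let $q\leq n$ and assume inductively that $H_i(C)=0$ for $i<q$. By
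projectivity, $C$ is the sum of a contractible complex and a complex
concentrated in degrees $\geq q$. Right exactness gives
$\Phi^HH_q(C)\cong H_q(\Phi^HC)=0$ for all $H$. Thus $H_q(C)=0$.
\end{proof}

\subsection{Reduction to representable functors}

\begin{lem}\label{lem:shift}
Let $\cC$ be an essentially small category enriched in abelian groups. Let $D$
be an exact functor from the additive functors $\cC\ra\Ab$ to the non-negatively
graded chain complexes in an abelian category. If $H_qD(P)=0$ for all $q\leq n$
and all direct sums $P$ of representable functors, then $H_qD(F)=0$ for all
$q\leq n$ and all $F$.
\end{lem}
\begin{proof}
Choose an exact sequence $0\ra F'\ra P\ra F\ra 0$ with $P$ a sum of
representables. Then $H_qD(P)\ra H_qD(F)\ra H_{q-1}D(F')$ is exact. Induct on
$q$, for all $F$ at once.
\end{proof}

For the linearization of $\fsets$ the lemma concerns arbitrary functors
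$\fsets\ra\Ab$. The representable functor belonging to
$T=\coprod_{i=1}^rG/H_i$ is then
\begin{equation}\label{eq:rep}
S\mapsto\Z[S^{H_1}\times\dots\times S^{H_r}].
\end{equation}

\section{Homology invariance}\label{sec:invariance}

\begin{thm}\label{thm:invariance}
Let $\und{B}$ be a $G$-Tambara functor, let $f\colon X\ra Y$ be a map of
arbitrary simplicial $G$-sets, and let $0\leq n\leq\infty$. The following are
equivalent.
\begin{enumerate}
\item $H_q(f^H;\Phi^H\und{B})=0$ for all $q\leq n$ and all $H\leq G$.
\item The map of Bredon chains $\und{B}_X\ra\und{B}_Y$ is $n$-connected.
\item The map $\cL_X^{G,\und{B}}(\und{R})\ra\cL_Y^{G,\und{B}}(\und{R})$ is
$n$-connected for every $\und{B}$-algebra $\und{R}$.
\item This map is $n$-connected for $\und{R}=\und{B}[x]$.
\end{enumerate}
\end{thm}

The proof uses that $S\otimes_{\und{B}}\und{R}$ is functorial for more than the
equivariant maps of $S$. By Frobenius reciprocity and the double coset formula,
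transfers and external products make $U\mapsto\und{B}(U)$ a lax monoidal functor
$(\fsets,\times)\ra(\Ab,\otimes)$. So there is a category $\cC_{\und{B}}$,
enriched in abelian groups, whose objects are the finite $G$-sets and in which
\[ \cC_{\und{B}}(S,S')=\und{B}(\Map(S,S')),\qquad
b'\circ b=\trace_c(b'\times b). \]
Here $c\colon\Map(S',S'')\times\Map(S,S')\ra\Map(S,S'')$ is composition. Viewing
a $G$-map as a fixed point $g\colon *\ra\Map(S,S')$, we get a functor
$\iota\colon\fsets\ra\cC_{\und{B}}$ with $\iota(g)=\trace_g(1)$. The restriction
of $\cC_{\und{B}}(T,-)$ along $\iota$ is $S\mapsto\und{B}_{\Map(T,S)}(*)$.

\begin{prop}\label{prop:extension}
For every $\und{B}$-algebra $\und{R}$ and every $V\in\fsets$, the functor
$S\mapsto(S\otimes_{\und{B}}\und{R})(V)$ extends along $\iota$ to an additive
functor $\cC_{\und{B}}\ra\Ab$.
\end{prop}
\begin{proof}
Write $\und{Q}_S=S\otimes_{\und{B}}\und{R}$. For a $G$-map
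$g\colon U\times S\ra S'$ let $g_\sharp\colon\und{Q}_S\ra(\und{Q}_{S'})^U$ be
the map of $\und{B}$-algebras adjoint to
\[ \und{R}\xrightarrow{\text{unit}}(\und{Q}_{S'})^{S'}
\xrightarrow{\res_g}(\und{Q}_{S'})^{U\times S}. \]
Comparing adjoints shows the following.
\begin{enumerate}
\item[(a)] If $U=*$, then $g_\sharp=g\otimes_{\und{B}}\und{R}$.
\item[(b)] For $u\colon U'\ra U$ we have
$(g\circ(u\times\id))_\sharp=\res_u\circ g_\sharp$.
\item[(c)] For $g'\colon U'\times S'\ra S''$ we have
$(g'\circ(\id\times g))_\sharp=(g'_\sharp)^U\circ g_\sharp$.
\end{enumerate}
Now let $U=\Map(S,S')$ and let $e\colon U\times S\ra S'$ be the evaluation. For
$b\in\und{B}(U)$ and $y\in\und{Q}_S(V)$ define
\[ b_*y=\trace_{U\times V\ra V}\big(b\cdot e_\sharp(y)\big)
\in\und{Q}_{S'}(V), \]
where we suppress restrictions along projections. This is additive in $b$ and in
$y$. Frobenius reciprocity, (b) and (a) give
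$\iota(g)_*=g\otimes_{\und{B}}\und{R}$.

Let $U'=\Map(S',S'')$ and $U''=\Map(S,S'')$, with evaluations $e'$ and $e''$,
and let $b'\in\und{B}(U')$. By (b) and (c) we have
$(e'_\sharp)^U\circ e_\sharp=\res_c\circ e''_\sharp$. The map $e'_\sharp$ is
$\und{B}$-linear and commutes with transfers. Applying Frobenius reciprocity
twice, we obtain
\begin{align*}
b'_*b_*y
&=\trace_{U'\times U\times V\ra V}\big((b'\times b)\cdot
  \res_c\,e''_\sharp(y)\big)\\
&=\trace_{U''\times V\ra V}\big(\trace_c(b'\times b)\cdot e''_\sharp(y)\big)
=(b'\circ b)_*y. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariance}]
Conditions (1) and (2) are equivalent by Lemma \ref{lem:bredon}. Clearly (3)
implies (4), and (4) implies (2) by Lemma \ref{lem:retract}.

Assume (1), and let $T\in\fsets$ and $H\leq G$. If $T\cong\coprod_iH/K_i$ as an
$H$-set, then
\[ \Map(T,f)^H=\prod_if^{K_i}. \]
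The mapping cone of $(\Phi^{K_i}\und{B})[f^{K_i}]$ is a complex of free modules
without homology in degrees $\leq n$, so it has a contracting homotopy in these
degrees. Extending scalars along the homomorphism of Lemma \ref{lem:norm} gives
$H_q(f^{K_i};\Phi^H\und{B})=0$ for $q\leq n$. We change one factor of the
product at a time and use the Eilenberg--Zilber theorem to conclude that
$H_q(\Map(T,f)^H;\Phi^H\und{B})=0$ for $q\leq n$. By Lemma \ref{lem:bredon}, the
map $\und{B}_{\Map(T,X)}\ra\und{B}_{\Map(T,Y)}$ is $n$-connected.

For an additive functor $F\colon\cC_{\und{B}}\ra\Ab$ let $D(F)$ be the mapping
cone of $(F\iota)(X)\ra(F\iota)(Y)$. The functor $D$ is exact and preserves
sums, and we have just seen that $H_qD(F)=0$ for $q\leq n$ if $F$ is
representable. By Lemma \ref{lem:shift} this holds for all $F$, and Proposition
\ref{prop:extension} yields (3).
\end{proof}

Since $\Phi^H\und{A}=\Z$ for all $H$, the absolute case reads as follows.

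\begin{cor}\label{cor:absolute}
A map $f\colon X\ra Y$ induces a weak equivalence
$\cL^G_X(\und{R})\ra\cL^G_Y(\und{R})$ for every $G$-Tambara functor $\und{R}$ if
and only if every $f^H$ is an isomorphism on integral homology. In particular,
$\und{\pi}_*\cL^G_X(\und{R})$ depends on $X$ only through the $G$-homotopy type
of $|X|$.
\end{cor}

\begin{rem}
By Lemma \ref{lem:shift} and \eqref{eq:rep}, such an $f$ induces a weak
equivalence $F(X)\ra F(Y)$ for every functor $F\colon\fsets\ra\Ab$. So the
invariance statement in Corollary \ref{cor:absolute} is not affected by the
choice of Weyl actions discussed in \cite[Remark 2.5]{lrz} and
\cite[\S 3]{lrzreal}.
\end{rem}

In Section \ref{sec:type} we need a version for towers. A tower $(A_s)_{s\geq0}$
of abelian groups is \emph{pro-zero} if for each $s$ some map $A_t\ra A_s$ is
zero. A map of towers is a \emph{pro-isomorphism} if its kernel and cokernel are
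pro-zero.

\begin{defn}
A map from a simplicial $G$-set $X$ to a tower $(W_s)$ of simplicial $G$-sets is
a \emph{pro-homology equivalence} if all maps $\pi_0X^H\ra\pi_0W_s^H$ are
bijective and $H_q(X^H;\Z)\ra(H_q(W_s^H;\Z))_s$ is a pro-isomorphism for all $q$
and $H$.
\end{defn}

\begin{prop}\label{prop:tower}
A pro-homology equivalence $X\ra(W_s)$ induces a weak equivalence of simplicial
Tambara functors $\cL^G_X(\und{R})\ra\holim_s\cL^G_{W_s}(\und{R})$, naturally in
$\und{R}$.
\end{prop}
\begin{proof}
We use the Bousfield--Kan homotopy limit at every level. It preserves products,
so it yields a simplicial Tambara functor. By the Milnor sequence it suffices to
show that $\pi_qF(X)\ra(\pi_qF(W_s))_s$ is a pro-isomorphism for all $q$ and all
$F\colon\fsets\ra\Ab$. We apply Lemma \ref{lem:shift} to the tower of mapping
cones, viewed as a complex of pro-abelian groups. So we may assume that $F$ is a
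sum, possibly infinite, of functors of the form \eqref{eq:rep}.

Choose a vertex in each component of each $X^H$. This gives compatible
splittings of the chain complexes
\[ C_*(X^H)=\Z[\pi_0X^H]\oplus\widetilde{C}^H,\qquad
C_*(W_s^H)=\Z[\pi_0X^H]\oplus\widetilde{C}^H_s, \]
in which the second summands are degreewise free and have $H_0=0$. By the
Eilenberg--Zilber theorem, $F(X)\ra(F(W_s))_s$ is quasi-isomorphic to a sum of
maps
\begin{equation}\label{eq:summands}
\widetilde{C}^{H_1}\otimes\dots\otimes\widetilde{C}^{H_m}\ra
(\widetilde{C}_s^{H_1}\otimes\dots\otimes\widetilde{C}_s^{H_m})_s,
\qquad m\geq0.
\end{equation}
By the K\"unneth theorem the cone of each of these has pro-zero homology in
every degree. In degree $q$ this homology is zero if $m>q$. There are only
finitely many sequences $(H_1,\dots,H_m)$ with $m\leq q$, and a sum of copies of
finitely many pro-zero towers is pro-zero.
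\end{proof}

\section{Examples with constant Tambara functors}\label{sec:constant}

\subsection{A constant base}
For a commutative ring $k$ let $\und{k}^c$ be the constant Tambara functor. Over
this base, Pirashvili's hypothesis needs no equivariant refinement for
finite-dimensional spaces.

\begin{cor}
Let $f\colon X\ra Y$ be a map of finite-dimensional simplicial $G$-sets. Then
$\cL_X^{G,\und{k}^c}(\und{R})\ra\cL_Y^{G,\und{k}^c}(\und{R})$ is a weak
equivalence for all $\und{k}^c$-algebras $\und{R}$ if and only if the underlying
map of $f$ is an isomorphism on $H_*(-;k)$.
\end{cor}
\begin{proof}
Transfers in $\und{k}^c$ are multiplications by indices. So $\Phi^H\und{k}^c$ is
$k$ if $H=e$, it is $k/p$ if $H$ is a non-trivial $p$-group, and it is zero
otherwise. Suppose that $H_*(f;k)=0$ and $k/p\neq0$. Then $H_*(f;k/p)=0$ and
hence $H_*(f;\F_p)=0$. By Smith's theorem, a $p$-group acting cellularly on a
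finite-dimensional $\F_p$-acyclic complex has $\F_p$-acyclic fixed points.
Applied to the mapping cone of $|f|$ this gives $H_*(f^H;k/p)=0$ for every
$p$-subgroup $H$. The claim now follows from Theorem \ref{thm:invariance}.
\end{proof}

\subsection{Spaces with isomorphic homology coalgebras}
Let $Z=S_1\vee S_2\vee S_3\vee S_4$, where $S_1,S_2,S_3$ are $4$-spheres and
$S_4$ is a $2$-sphere, and let $j_i\colon S_i\ra Z$ be the inclusions. We use the
Whitehead product $\alpha=[[j_1,j_2],j_3]\in\pi_{10}(Z)$ to form
\[ X=Z\cup_\alpha e^{11},\qquad Y=Z\vee S^{11}. \]
Both spaces have free reduced homology, of ranks $1$, $3$, $1$ in degrees $2$,
$4$, $11$. The classes in degrees $2$ and $4$ are spherical and therefore
primitive. The class in degree $11$ is primitive for reasons of parity. So the
homology coalgebras of $X$ and $Y$ are isomorphic over $\Z$ and over every
field. Moreover $\Sigma X\simeq\Sigma Y$.

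For a field $k$ consider the $7$-dimensional algebra
\[ R=k[t_1,t_2,t_3,t_4]/(t_i^2,\ t_it_{i+1}\mid i\in\Z/4). \]
For a CW complex $K$ let $\cL^k_K(R)$ be the non-equivariant Loday construction
over $k$ on the singular complex of $K$. By Theorem \ref{thm:invariance} any
other simplicial model of $K$ gives the same homotopy groups. In particular
these are finite-dimensional for $Z$, $X$ and $Y$.

\begin{thm}\label{thm:counter}
For every field $k$,
\[ \dim_k\pi_{14}\cL^k_X(R)<\dim_k\pi_{14}\cL^k_Y(R). \]
Consequently, if a finite group $G$ acts trivially on finite simplicial models
of $X$ and $Y$, then the diagrams of coalgebras $H_*(X^H;k)$ and $H_*(Y^H;k)$
are isomorphic, but
\[ \und{\pi}_{14}\cL_X^{G,\und{k}^c}(\und{R}^c)\not\cong
\und{\pi}_{14}\cL_Y^{G,\und{k}^c}(\und{R}^c) \]
as $\und{k}^c$-modules. If $k$ is a prime field, then also
$\und{\pi}_{14}\cL_X^G(\und{R}^c)\not\cong\und{\pi}_{14}\cL_Y^G(\und{R}^c)$ as
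Mackey functors.
\end{thm}

The main step is the following lemma. The evaluation map in its proof is the one
that underlies Chen's iterated integrals \cite{chen}.

\begin{lem}\label{lem:kernel}
The map $\pi_{14}\cL^k_Z(R)\ra\pi_{14}\cL^k_X(R)$ is not injective.
\end{lem}
\begin{proof}
Homology has coefficients in $k$. For a set or a space $K$ let
$\delta K\subset K^4$ consist of the points with $x_i=x_{i+1}$ for some
$i\in\Z/4$. The algebra $R$ is multigraded by the exponents of the $t_i$. A
monomial of multidegree $(1,1,1,1)$ in $R^{\otimes S}$ is given by the positions
of the four variables, so this summand is $k[S^4]/k[\delta S]$, naturally in
$S$. The construction $K\mapsto(K^4,\delta K)$ commutes with realization and
preserves homotopies. Therefore $H_*(K^4,\delta K)$ is a natural direct summand
of $\pi_*\cL^k_K(R)$.

Let $E=\mathbb{R}/\Z\times\Delta^3$. A point $(z;s_1,\dots,s_4)$ of $E$, in
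barycentric coordinates, determines four points $z_i=z+s_1+\dots+s_{i-1}$ in
cyclic order on the circle. On $\partial E$ two cyclically consecutive ones
coincide. For a based space $K$, evaluation of loops at these points is thus a
map $\Omega K\times(E,\partial E)\ra(K^4,\delta K)$. The product with the
fundamental class of $E$ gives a natural homomorphism
\[ \tau\colon H_q(\Omega K)\ra H_{q+4}(K^4,\delta K). \]

Write $S_i=\Sigma S_i'$ with $S_i'$ a sphere, and let $a_i\in H_*(\Omega Z)$ be
the class of the adjoint $S_i'\ra\Omega Z$ of $j_i$. In the Pontryagin ring
consider
\[ w=[[a_1,a_2],a_3]\,a_4
=a_1a_2a_3a_4\pm a_2a_1a_3a_4\pm a_3a_1a_2a_4\pm a_3a_2a_1a_4
\in H_{10}(\Omega Z). \]
By Samelson's theorem \cite{samelson}, the graded commutator $[[a_1,a_2],a_3]$
is, up to sign, the Hurewicz image of the adjoint of $\alpha$. So $w$ maps to
zero in $H_{10}(\Omega X)$, and $\tau(w)$ maps to zero in
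$H_{14}(X^4,\delta X)$.

It remains to show that $\tau(w)\neq0$. Let $p_i\colon Z\ra S_i$ be the
projections. No point of $Z$ is sent away from the base point by two different
$p_i$. Hence $p(x_1,\dots,x_4)=p_1(x_1)\wedge\dots\wedge p_4(x_4)$ defines a map
\[ p\colon(Z^4,\delta Z)\ra(S_1\wedge S_2\wedge S_3\wedge S_4,*)=(S^{14},*). \]
For $\sigma\in\Sigma_3$, the monomial
$a_{\sigma(1)}a_{\sigma(2)}a_{\sigma(3)}a_4$ is represented by the map
$\prod_iS_i'\ra\Omega Z$ whose loops run through $S_{\sigma(1)}$,
$S_{\sigma(2)}$, $S_{\sigma(3)}$, $S_4$ on the four successive quarters of the
circle. Its image under $p_*\tau$ is given by the degree of the resulting map
\[ \prod_iS_i'\times(E,\partial E)\ra(S^{14},*). \]
A point is sent away from the base point exactly if none of its coordinates in
the $S_i'$ is a base point and each $z_i$ lies in the open quarter belonging to
$S_i$. If $\sigma\neq\id$, the cyclic order of the $z_i$ rules this out, and the
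map is constant. If $\sigma=\id$, these points form an open cell that is mapped
homeomorphically onto $S^{14}\setminus\{*\}$, and the degree is $\pm1$. So
$p_*\tau(w)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $K$ be $X$ or $Y$. Collapsing $S_1\vee S_2\vee S_3$ gives a map of pairs
$(K,Z)\ra(S^2\vee S^{11},S^2)$. For every $r\geq0$, the map
\[ (K^r,Z^r)\ra\big((S^2\vee S^{11})^r,(S^2)^r\big) \]
is surjective on relative cellular chains. Its kernel is spanned by the product
cells that have both an $11$-dimensional and a $4$-dimensional factor, so it
lies in degrees $\geq15$. Thus the mapping cone has no homology in degrees
$\leq15$. By \eqref{eq:rep} and Lemma \ref{lem:shift} for the trivial group, we
get
\[ \pi_{14}(F(X),F(Z))\cong\pi_{14}(F(S^2\vee S^{11}),F(S^2))
\cong\pi_{14}(F(Y),F(Z)) \]
naturally for every functor $F$ from finite sets to abelian groups.

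Take $F(S)=R^{\otimes S}$ and let $d$ be the dimension of these relative groups.
Since $Z$ is a retract of $Y$, we have $\dim\pi_{14}F(Y)=\dim\pi_{14}F(Z)+d$.
The long exact sequence and Lemma \ref{lem:kernel} give
$\dim\pi_{14}F(X)<\dim\pi_{14}F(Z)+d$. This proves the inequality. For a trivial
action, the equivariant Loday constructions in the statement are the constant
Tambara functors on $\cL^k_K(R)$ by \cite[Propositions 5.2 and 8.4]{lrz}, and
the remaining claims follow.
\end{proof}

\section{Recovering the homotopy type}\label{sec:type}

We call $\cL^G_X$ and $\cL^G_Y$ \emph{equivalent} if they are connected by a
finite zig-zag of natural weak equivalences of functors from $\tamb_G$ to
simplicial $G$-Tambara functors. A space has \emph{finite type} if all its
integral homology groups are finitely generated, and it is \emph{nilpotent} if
all its components are. A simplicial $G$-set has finite type if all its fixed
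point sets do. This includes the finite simplicial $G$-sets of \cite{lrz}.

In this section we use $\infty$-categories \cite{htt,ha}, so diagrams and
natural maps are homotopy coherent. Let $\cD(\Z)$ be the derived
$\infty$-category of $\Z$ and let $\calg$ be the $\infty$-category of $E_\infty$
algebras in it. We write $C^*(K)\in\calg$ for the integral cochains of $K$, and
$\cO_G$ for the orbit category.

\begin{thm}\label{thm:classification}
For simplicial $G$-sets $X$ and $Y$ of finite type the following are equivalent.
\begin{enumerate}
\item The Loday functors $\cL^G_X$ and $\cL^G_Y$ are equivalent.
\item The functors $\cO_G\ra\calg$ given by $G/H\mapsto C^*(X^H)$ and
$G/H\mapsto C^*(Y^H)$ are equivalent.
\item There are a tower $(W_s)$ of simplicial $G$-sets and pro-homology
equivalences $X\ra(W_s)\leftarrow Y$.
\end{enumerate}
If all $X^H$ and $Y^H$ are nilpotent, these conditions are also equivalent to:
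\begin{enumerate}
\item[(4)] The realizations $|X|$ and $|Y|$ are $G$-homotopy equivalent.
\end{enumerate}
\end{thm}

We first extract the cochains from the Loday functor, and then we pass from
cochains to spaces.

\subsection{Cochains from Loday constructions}

\begin{prop}\label{prop:cochains}
Condition \textup{(1)} of Theorem \ref{thm:classification} implies condition
\textup{(2)}.
\end{prop}
\begin{proof}
\emph{Step 1: geometric fixed points.}
For a $G$-set $U$ let $M(U)$ be the monoid of isomorphism classes of finite
$G$-sets over $U$ under disjoint union. It is the free commutative monoid on the
classes of orbits over $U$. In $\und{A}[U](*)$ the proper transfers span the
diagrams \eqref{eq:bispan} with $V'\neq*$. Hence
\[ \Phi^G\und{A}[U]\cong\Z[M(U)]. \]
As $M(U\sqcup U')=M(U)\times M(U')$, the functor $\Phi^G$ from $\tamb_G$ to
commutative rings preserves finite coproducts of the objects $\und{A}[U]$. It
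also preserves sifted colimits, so it preserves all colimits and has a right
adjoint. The value of this right adjoint on a ring $C$ at the level $U$ is the
set of ring maps $\Z[M(U)]\ra C$, which is a product of copies of $C$. Therefore
$\Phi^G$ is a left Quillen functor for Quillen's model structures on simplicial
Tambara functors and simplicial commutative rings \cite[II.4]{quillen}, in which
fibrations and weak equivalences are detected on the underlying simplicial sets.

Let $\mathcal{F}\subset\tamb_G$ be the full subcategory of the $\und{A}[T]$ with
$T\in\fsets$. By \eqref{eq:freetensor}, $\cL^G_X(\und{A}[T])=\und{A}[X\times T]$.
This object is cofibrant, since the skeleta of $X\times T$ build it from the
generating cofibrations
$\und{A}[G/H\times\partial\Delta^m]\ra\und{A}[G/H\times\Delta^m]$. So the left
derived functor of $\Phi^G$ sends it to $\Z[M_X(T)]$, where $M_X(T)$ is the
simplicial monoid $M(X\times T)$. Passing to underlying $E_\infty$ algebras we
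obtain a functor
\[ E_X\colon\mathcal{F}\ra\calg,\qquad \und{A}[T]\mapsto C_*(M_X(T)), \]
and (1) gives an equivalence $\theta\colon E_X\simeq E_Y$.

\emph{Step 2: diagonals.}
By the K\"unneth theorem $E_X$ and $E_Y$ preserve finite coproducts. Hence they
are symmetric monoidal for the cocartesian structures, and $\theta$ is an
equivalence of symmetric monoidal functors \cite[\S 2.4.3]{ha}. The forgetful
functor $\calg\ra\cD(\Z)$ is symmetric monoidal as well \cite[\S 3.2.4]{ha}.

For $h\colon T\ra T'$ let $\nu(h)\colon\und{A}[T']\ra\und{A}[T]$ represent
$\norm_h$. This defines a symmetric monoidal functor
$\nu\colon((\fsets)^\op,\sqcup)\ra(\mathcal{F},\Box)$. Norms commute with base
change, so $\nu(h)$ acts on $\Z[M_X(-)]$ through the map $M_X(T')\ra M_X(T)$
that pulls back along $h$. With these maps $M_X$ is a product preserving functor
from $(\fsets)^\op$ to simplicial sets. The symmetric monoidal functor
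underlying $E_X\circ\nu$ is its linearization, already on the level of
degreewise free simplicial abelian groups. Thus $\theta$ gives an equivalence of
symmetric monoidal functors
\begin{equation}\label{eq:monoidal}
C_*(M_X(-))\simeq C_*(M_Y(-))\colon(\fsets)^\op\ra\cD(\Z).
\end{equation}
Linear duality is lax symmetric monoidal, and a lax symmetric monoidal functor
$(\fsets,\sqcup)\ra\cD(\Z)$ is the same as a functor $\fsets\ra\calg$
\cite[\S 2.4.3]{ha}. The algebra structure comes from the fold maps of $T$,
which $M_X$ sends to the diagonals of $M_X(T)$. So it is the usual structure on
cochains, and we get an equivalence
\begin{equation}\label{eq:dual}
C^*(M_Y(-))\simeq C^*(M_X(-))\colon\fsets\ra\calg.
\end{equation}

\emph{Step 3: components.}
On $H_0$, the equivalence $\theta$ is a ring isomorphism
$\Z[\pi_0M_X(T)]\cong\Z[\pi_0M_Y(T)]$. By \eqref{eq:monoidal} it is also an
isomorphism of coalgebras. Restricting to group-like elements gives isomorphisms
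of monoids
\begin{equation}\label{eq:pi0}
\pi_0M_X(T)\cong\pi_0M_Y(T).
\end{equation}
Since $\theta$ is natural on all of $\mathcal{F}$, these also commute with the
maps that represent restrictions. For $K\leq H$, this is the map
$M_X(G/K)\ra M_X(G/H)$ given by composition with $G/K\ra G/H$. We call it
induction.

A simplex of $M_X(G/H)$ is the class of a finite $H$-set $V$ with an $H$-map to
some $X_m$. The cardinality of $V$ is additive and constant on components. The
components with $|V|=1$ form a copy of $X^H$, naturally on $\cO_G$. They are
precisely the non-zero elements of $\pi_0M_X(G/H)$ that are neither a sum of two
non-zero elements nor induced from a proper subgroup. Indeed, induction
multiplies the cardinality by the index, and a $V$ with $|V|\geq2$ either has
several orbits or is $H/K$ with $K\neq H$. Therefore \eqref{eq:pi0} matches
$\pi_0X^H$ with $\pi_0Y^H$.

The restriction $C^*(M_X(G/H))\ra C^*(X^H)$ is the localization at the
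idempotent given by the characteristic function of $X^H$, and likewise for $Y$.
We have shown that \eqref{eq:dual} identifies the two idempotents. Form the
pushout of
\[ C^*(Y^H)\longleftarrow C^*(M_Y(G/H))\simeq C^*(M_X(G/H))
\longrightarrow C^*(X^H) \]
in functors $\cO_G\ra\calg$. Both outer terms map to it by objectwise
equivalences, which proves (2).
\end{proof}

\subsection{A coherent form of Mandell's retraction}
For a space $N$ and $k\in\calg$ let $\bT_k(N)$ be the space of maps
$C^*(N)\ra k$ in $\calg$. It preserves limits in $k$, and there is a natural map
$\eta\colon N\ra\bT_k(N)$. Maps $\varphi\colon C^*(N)\ra C^*(K)$ correspond by
adjunction to maps $\varphi^\flat\colon K\ra\bT_\Z(N)$.

For nilpotent $N$ of finite type, Mandell constructs a map $\bT_\Z(N)\ra N$ that
is natural in the homotopy category \cite[\S 1]{mandell}. To apply it to
diagrams we need coherent naturality. The proof below follows his arithmetic
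square argument, arranged so that every choice is made on the coefficient rings,
independently of $N$. See \cite{toen} for a related argument with cosimplicial
rings.

\begin{prop}\label{prop:retraction}
On the $\infty$-category of nilpotent spaces of finite type there is a natural
transformation $r\colon\bT_\Z(N)\ra N$ with the following property. If $K$ has
finite type and $\varphi\colon C^*(N)\ra C^*(K)$ is a map in $\calg$, then
$r\circ\varphi^\flat$ and $\varphi$ induce the same map on $H^*(-;\F_p)$ for
every prime $p$.
\end{prop}
\begin{proof}
The only idempotents of $\Z$ are $0$ and $1$, so $\bT_\Z$ preserves finite
disjoint unions. It is therefore left Kan extended from connected spaces, and it
suffices to treat connected $N$. Let $N_p$ be the $\F_p$-homology localization
of $N$, which is its $p$-completion. Put $\widehat{N}=\prod_pN_p$,
$\Zhat=\prod_p\Z_p$ and $\Qhat=\Zhat\otimes\Q$. We use two theorems of Mandell.
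\begin{enumerate}
\item[(M1)] The map $\eta\colon N\ra\bT_{\Fbar_p}(N)$ is $p$-completion
\cite[Main Theorem]{mandellp}.
\item[(M2)] The map $\bT_{\Z_p}(N)\ra\bT_{\F_p}(N)$ is an equivalence
\cite[\S 1]{mandell}.
\end{enumerate}
Let the group $\Z$ act on $\Fbar_p$ by the Frobenius. The Artin--Schreier
sequence gives $\F_p\simeq\Fbar_p^{h\Z}$. So
$\bT_{\Z_p}(N)\simeq\bT_{\Fbar_p}(N)^{h\Z}$ is local for $\F_p$-homology, and
$\eta$ extends naturally to a map $j_p\colon N_p\ra\bT_{\Z_p}(N)$. Let
$j\colon\widehat{N}\ra\bT_{\Zhat}(N)$ be the product of the $j_p$. The third
input is:
\begin{enumerate}
\item[(M3)] The map $\eta\colon N\ra\bT_\Q(N)$ and the map
$\widehat{N}\ra\bT_{\Qhat}(N)$ induced by $j$ are rationalizations
\cite[\S 1]{mandell}.
\end{enumerate}
By (M3) and the arithmetic squares for $N$ \cite[Chapter VI]{bk} and for $\Z$,
there are natural equivalences
\begin{equation}\label{eq:squares}
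N\simeq\bT_\Q(N)\times_{\bT_{\Qhat}(N)}\widehat{N},\qquad
\bT_\Z(N)\simeq\bT_\Q(N)\times_{\bT_{\Qhat}(N)}\bT_{\Zhat}(N).
\end{equation}

We now make our choices. For a ring $k$ write $k^{S^1}=C^*(S^1)\otimes k$, and
let $\ev\colon k^{S^1}\ra k$ be evaluation at the base point. For a $k$-algebra
$k'$, the space of $k$-algebra maps $k^{S^1}\ra k'$ is $\bT_{k'}(S^1)$. Taking
homotopy fixed points of the inclusion $\F_p\ra\Fbar_p$ gives a map
\[ \bar a_p\colon\F_p^{S^1}=\F_p^{h\Z}\ra\Fbar_p^{h\Z}\simeq\F_p, \]
which agrees with $\ev$ after composition with $\F_p\ra\Fbar_p$. By (M2) for the
circle we can lift $\bar a_p$ to a $\Z_p$-algebra map
$a_p\colon\Z_p^{S^1}\ra\Z_p$. Let $a\colon\Zhat^{S^1}\ra\Zhat$ be the product of
the $a_p$. By (M3) the space $\bT_{\Qhat}(S^1)$ is connected. So we can fix a
homotopy between the composites of $a$ and of $\ev$ with $\Zhat\ra\Qhat$.

Write $\Lambda$ for the free loop space and consider the natural map
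\[ \psi\colon\Lambda\widehat{N}\xrightarrow{\Lambda j}
\Lambda\bT_{\Zhat}(N)\simeq\bT_{\Zhat^{S^1}}(N)\xrightarrow{a_*}
\bT_{\Zhat}(N). \]
Under (M2), its $p$-th factor is obtained by taking homotopy fixed points of the
$\Z$-equivariant composite $N_p\ra\bT_{\F_p}(N)\ra\bT_{\Fbar_p}(N)$, where $\Z$
acts trivially on the first two terms. This composite is an equivalence by (M1).
Hence $\psi$ is an equivalence, and we put
\[ \rho=\ev\circ\psi^{-1}\colon\bT_{\Zhat}(N)\ra\widehat{N}. \]
We have $j\circ\ev=\ev_*\circ\Lambda j$. Our fixed homotopy therefore makes
$\rho$ a natural map over $\bT_{\Qhat}(N)$, and by \eqref{eq:squares} it induces
a natural map $r\colon\bT_\Z(N)\ra N$.

The maps $a$ and $\ev$ also agree after composition with $\Zhat\ra\Fbar_p$, so
$\rho$ is a map over $\bT_{\Fbar_p}(N)$ too. It follows that
$\eta\circ r\colon\bT_\Z(N)\ra\bT_{\Fbar_p}(N)$ is homotopic to the map induced
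by $\Z\ra\Fbar_p$. Precomposing with $\varphi^\flat$ and passing to adjoints, we
see that $(r\varphi^\flat)^*$ and $\varphi$ give homotopic maps
$C^*(N)\ra C^*(K;\Fbar_p)$. As $N$ and $K$ have finite type, they agree on
cohomology with coefficients in $\Fbar_p$, and hence in $\F_p$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Condition (1) implies (2) by Proposition \ref{prop:cochains}. If (3) holds,
Proposition \ref{prop:tower} provides natural weak equivalences
$\cL^G_X\ra\holim_s\cL^G_{W_s}\leftarrow\cL^G_Y$, so (1) holds.

Assume (2) and let $\varphi\colon C^*(Y^H)\ra C^*(X^H)$ be a natural
equivalence. For a simplicial set $K$ let $v_s\colon K\ra\Theta_sK$ be the
Bousfield--Kan tower for the ring $\Z$, formed separately on each component. It
is functorial in $K$, each $v_s$ is bijective on $\pi_0$, each $\Theta_sK$ is
nilpotent, and $(v_s)$ is a pro-isomorphism on integral homology
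\cite[I.4, I.6, III.5, III.6]{bk}. If $K$ has finite type, so does $\Theta_sK$.
Indeed, for connected $K$ the homotopy groups of the layers of the tower are
subgroups of those of the iterated reduced linearizations of $K$, and these are
finitely generated. So Proposition \ref{prop:retraction} provides maps
\[ u_s\colon X^H\xrightarrow{\varphi^\flat}\bT_\Z(Y^H)
\xrightarrow{\bT_\Z(v_s)}\bT_\Z(\Theta_s(Y^H))\xrightarrow{\ r\ }\Theta_s(Y^H) \]
that are coherently natural in $G/H$ and $s$. They satisfy
$u_s^*=\varphi\circ v_s^*$ on mod $p$ cohomology.

Fix $H$. Since $C_*(Y^H)\ra\holim_sC_*(\Theta_s(Y^H))$ is an equivalence, there
is a map $c\colon C_*(X^H)\ra C_*(Y^H)$ in $\cD(\Z)$ with
$(v_s)_*\circ c\simeq(u_s)_*$ for all $s$. By universal coefficients,
$\colim_sH^*(\Theta_s(Y^H);\F_p)\cong H^*(Y^H;\F_p)$. Every class in the latter
group is thus in the image of some $v_s^*$, and so $c^*=\varphi$ on mod $p$
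cohomology. The cone of $c$ has finitely generated homology in each degree and
is acyclic modulo every prime. Hence $c$ is an equivalence. It follows that
$(u_s)$ is a pro-isomorphism on integral homology and that each $u_s$ is
bijective on $\pi_0$.

By Elmendorf's theorem \cite{elmendorf,stephan}, simplicial $G$-sets with the
fixed point model structure present the $\infty$-category of
$\cO_G^\op$-diagrams of spaces. We can therefore realize the tower of diagrams
$\Theta_s(Y^{(-)})$ by a tower $(W_s)$ of fibrations between fibrant simplicial
$G$-sets \cite[Proposition 4.2.4.4]{htt}. All simplicial $G$-sets are cofibrant,
so $(u_s)$ and $(v_s)$ are represented by maps from $X$ and $Y$ to $\lim_sW_s$.
These are pro-homology equivalences, and (3) holds.

Finally, let all $X^H$ and $Y^H$ be nilpotent. Clearly (4) implies (2). Given
(2), the maps $r\circ\varphi^\flat\colon X^H\ra Y^H$ form a map of
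$\cO_G^\op$-diagrams. They are isomorphisms on mod $p$ cohomology for all $p$,
hence on integral homology. A homology isomorphism between nilpotent spaces is a
weak equivalence \cite{dror}. Elmendorf's theorem and the equivariant Whitehead
theorem now give (4).
\end{proof}

\begin{rem}
Condition (4) needs a hypothesis on the fundamental groups. A finite acyclic
complex with trivial action and non-trivial fundamental group is not
contractible, but its Loday functor is equivalent to that of a point by
Corollary \ref{cor:absolute}.
\end{rem}

\begin{ex}
The fixed point sets in the unit sphere $S(V)$ of an orthogonal representation
are spheres or empty. So $S(V)$ and $S(V')$ have equivalent Loday functors if
and only if they are $G$-homotopy equivalent. For instance, for $a$ prime to $n$
let $S^1_a$ be the circle on which a fixed generator of $C_n$ acts as the
rotation by $2\pi a/n$. Then $S^1_1$ is the rotation circle of
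\cite[\S 7.1]{lrz}, and all $S^1_a$ have the same diagram of homology
coalgebras. An equivariant map $S^1_a\ra S^1_b$ of degree $d$ exists if and only
if $da\equiv b\pmod n$. Therefore $\cL^{C_n}_{S^1_a}$ and $\cL^{C_n}_{S^1_b}$
are equivalent if and only if $a\equiv\pm b\pmod n$.
\end{ex}

\begin{thebibliography}{LRZ26}

\bibitem[BS12]{bs} V.~Baranovsky and R.~Sazdanovic, \emph{Graph homology and
graph configuration spaces}, arXiv:1208.5781.

\bibitem[Bou98]{bouc} S.~Bouc, \emph{R\'esolutions de foncteurs de Mackey},
Proc. Sympos. Pure Math. \textbf{63}, Amer. Math. Soc., 1998, 31--83.

\bibitem[BK72]{bk} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits,
completions and localizations}, Lecture Notes in Math. \textbf{304}, Springer,
1972.

\bibitem[Che77]{chen} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer.
Math. Soc. \textbf{83} (1977), 831--879.

\bibitem[Dro71]{dror} E.~Dror, \emph{A generalization of the Whitehead theorem},
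Lecture Notes in Math. \textbf{249}, Springer, 1971, 13--22.

\bibitem[DT16]{dt} B.~I. Dundas and A.~Tenti, \emph{Higher Hochschild homology
is not a stable invariant}, arXiv:1612.05175.

\bibitem[Elm83]{elmendorf} A.~D. Elmendorf, \emph{Systems of fixed point sets},
Trans. Amer. Math. Soc. \textbf{277} (1983), 275--284.

\bibitem[FT03]{ft} Y.~F\'elix and J.-C. Thomas, \emph{Massey products and
configuration spaces}, arXiv:math/0304226.

\bibitem[GH22]{gh} N.~Gadish and L.~Hainaut, \emph{Configuration spaces on a
wedge of spheres and Hochschild--Pirashvili homology}, arXiv:2202.12494.

\bibitem[HM19]{hm} M.~A. Hill and K.~Mazur, \emph{An equivariant tensor product
on Mackey functors}, J. Pure Appl. Algebra \textbf{223} (2019), 5310--5345.

\bibitem[Hoy14]{hoyer} R.~Hoyer, \emph{Two topics in stable homotopy theory},
Ph.D. thesis, University of Chicago, 2014.

\bibitem[LRZ24]{lrz} A.~Lindenstrauss, B.~Richter and F.~Zou, \emph{Loday
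constructions of Tambara functors}, arXiv:2401.04216.

\bibitem[LRZ26]{lrzreal} A.~Lindenstrauss, B.~Richter and F.~Zou, \emph{Real
Hochschild homology as an equivariant Loday construction}, arXiv:2603.12803.

\bibitem[Lur09]{htt} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud.
\textbf{170}, Princeton University Press, 2009.

\bibitem[Lur17]{ha} J.~Lurie, \emph{Higher algebra}, manuscript, 2017.

\bibitem[Man01]{mandellp} M.~A. Mandell, \emph{$E_\infty$ algebras and $p$-adic
homotopy theory}, Topology \textbf{40} (2001), 43--94.

\bibitem[Man06]{mandell} M.~A. Mandell, \emph{Cochains and homotopy type}, Publ.
Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 213--246. Section numbers
refer to arXiv:math/0311016.

\bibitem[Maz13]{mazur} K.~Mazur, \emph{On the structure of Mackey functors and
Tambara functors}, Ph.D. thesis, University of Virginia, 2013.

\bibitem[Pir00]{pirashvili} T.~Pirashvili, \emph{Hodge decomposition for higher
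order Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000),
151--179.

\bibitem[Qui67]{quillen} D.~G. Quillen, \emph{Homotopical algebra}, Lecture
Notes in Math. \textbf{43}, Springer, 1967.

\bibitem[Sam53]{samelson} H.~Samelson, \emph{A connection between the Whitehead
and the Pontryagin product}, Amer. J. Math. \textbf{75} (1953), 744--752.

\bibitem[Ste13]{stephan} M.~Stephan, \emph{On equivariant homotopy theory for
model categories}, arXiv:1308.0856.

\bibitem[Str12]{strickland} N.~Strickland, \emph{Tambara functors},
arXiv:1205.2516.

\bibitem[Tam93]{tambara} D.~Tambara, \emph{On multiplicative transfer}, Comm.
Algebra \textbf{21} (1993), 1393--1420.

\bibitem[To\"e19]{toen} B.~To\"en, \emph{Le probl\`eme de la sch\'ematisation de
Grothendieck revisit\'e}, arXiv:1911.05509.

\end{thebibliography}
\end{document}
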